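\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HA}{\mathcal{A}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HG}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The subinner/free outer factorization]{A commutative proof of the subinner/free outer factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46E22; Secondary: 47B32, 42C05}
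\keywords{Complete Pick kernel, inner-outer factorization, Christoffel--Darboux formula}

\begin{abstract}
Aleman, Hartz, McCarthy and Richter, building on work of Jury and Martin, proved that every nonzero function in a normalized complete Pick space has a unique subinner/free outer factorization. Their proof passes to the free Fock space and relies on noncommutative inner-outer factorization and on commutant lifting. We give a short proof that uses only the basic properties of reproducing kernels. It produces the reciprocal of the free outer factor as the limit of an explicit sequence of polynomials, and it yields existence and uniqueness together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a set with a distinguished point $z_0$, and let $u=(u_1,u_2,\dots)$ map $X$ into the open unit ball of $\ell^2$, with $u(z_0)=0$. Throughout, $\HH$ is the Hilbert function space on $X$ with reproducing kernel
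\[
k(z,w)=\frac{1}{1-\sigma(z,w)},\qquad \text{where }\ \sigma(z,w)=\sum_{j\ge1}u_j(z)\overline{u_j(w)}.
\]
These are the normalized complete Pick kernels. Any number of the $u_j$ may vanish. The Hardy space $H^2$, the Dirichlet space $D$ and the Drury--Arveson spaces are the standard examples, see \cite{AM}. We give the multiplier algebra $\Mult(\HH)$ the operator norm, and we call $f\in\HH$ cyclic if $\Mult(\HH)f$ is dense in $\HH$.

Jury and Martin \cite{JM1,JM2} extended the inner-outer factorization of $H^2$ to this setting. They wrote each nonzero $f\in\HH$ as a contractive multiplier times a cyclic function of the same norm as $f$. Aleman, Hartz, McCarthy and Richter \cite{AHMR} then found the condition that makes such a factorization unique. It is stated in terms of the vector state of $f$ and the class of functions that share it:
\[
P_f(a)=\la af,f\ra\quad (a\in\Mult(\HH)),\qquad \HE_f=\{g\in\HH:P_g=P_f\}.
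\]

\begin{definition}[\cite{AHMR}]
A nonzero $h\in\HH$ is \emph{free outer} if $|g(z_0)|\le|h(z_0)|$ for all $g\in\HE_h$. A multiplier $\varphi$ of norm $1$ is \emph{subinner} if $\|\varphi g\|=\|g\|$ for some nonzero $g\in\HH$. We call $(\varphi,h)$ a \emph{subinner/free outer pair} if $\varphi$ is subinner, $h$ is free outer, $h(z_0)>0$ and $\|\varphi h\|=\|h\|$.
\end{definition}

The main result of \cite{AHMR} and its companion, Theorems 1.4 and 1.5 of that paper, are the following.

\begin{theorem}\label{main}
Each nonzero $f\in\HH$ can be written as $f=\varphi h$ for exactly one subinner/free outer pair $(\varphi,h)$.
\end{theorem}

The function $h$ is called the free outer factor of $f$.

\begin{theorem}\label{states}
Two nonzero functions $f,g\in\HH$ have the same free outer factor if and only if $P_f=P_g$.
\end{theorem}

The proof in \cite{AHMR} is the only one that we know of. Like the work of Jury and Martin, it embeds $\HH$ in the free Fock space and applies the noncommutative inner-outer factorization of Arias--Popescu \cite{AP} and Davidson--Pitts \cite{DP}. It goes on to compare left and right outer factors by means of free Sarason functions, and it obtains uniqueness by lifting multipliers with the commutant lifting theorem.

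We will use none of these tools, and we will work only with functions on $X$. Instead of factoring $f$, we construct one function that divides every member of $\HE_f$.

\begin{theorem}\label{divisor}
For each nonzero $f\in\HH$ there is a zero-free $h\in\HH$ such that $h(z_0)>0$, $\|h\|\le\|f\|$, and $g/h$ is a contractive multiplier of $\HH$ for every $g\in\HE_f$.
\end{theorem}

This statement also follows from \cite{AHMR}. Here it is proved directly, and Theorems \ref{main} and \ref{states} follow from it in a few lines.

Our model is Szeg\H{o}'s construction of outer functions in $H^2$, see \cite{Sz,Si}. There one equips the polynomials $a$ of degree less than $n$ with the norm $\|af\|$. Their reproducing kernels satisfy the Christoffel--Darboux formula
\[
K_n(z,w)=z\overline w\,K_{n-1}(z,w)+q_n(z)\overline{q_n(w)},
\]
and $1/q_n$ converges to the outer factor of $f$. In other spaces $\|af\|$ is not determined by $P_f$. In $D$, for instance, $z$ and $\sqrt2$ have the same vector state, but $\|z\cdot z\|^2=3$ and $\|z\cdot\sqrt2\|^2=4$. We therefore replace $\|af\|$ by a recursively defined majorant that depends only on $P_f$, and for which a Christoffel--Darboux formula holds by construction.

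Szeg\H{o}'s theory has been developed for multi-Toeplitz kernels on free semigroups by Popescu \cite{Po}, Constantinescu and Johnson \cite{CJ}, and Gauntlett and Kimsey \cite{GK}. In particular, \cite{CJ} contains a Christoffel--Darboux formula in noncommuting variables. Up to a truncation and a regularizing term, our norms are the commutative quotients of norms of that type. The recursion that defines them is of the Riccati type familiar from prediction theory, and it is related to the Schur complement construction of outer factors by Dritschel and Woerdeman \cite{DW}. We use no results from these papers. What we believe to be new is that the recursion can be run on functions on $X$, and that it proves Theorem \ref{divisor}.

Section \ref{SecKernels} collects standard facts about kernels and multipliers. The norms are constructed in Section \ref{SecNorms}, and the three theorems are proved in Section \ref{SecFactor}. Section \ref{SecCommon} is not needed for these proofs. It shows that the same argument covers sequences of functions and kernels with a complete Pick factor.

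\section{Kernels and contractive multipliers}\label{SecKernels}

We write $K\preceq L$ if the kernel $L-K$ is positive semidefinite. This relation is preserved by pointwise limits. Products of kernels are pointwise, $\varphi\overline\varphi$ stands for the kernel $\varphi(z)\overline{\varphi(w)}$, and
\[
\sigma_n=u_1\overline{u_1}+\dots+u_n\overline{u_n}.
\]
A kernel $K\succeq0$ satisfies the Cauchy--Schwarz inequality $|K(z,w)|^2\le K(z,z)K(w,w)$. We denote its Hilbert function space by $\HH(K)$ and put $K_w=K(\cdot,w)$. The first lemma is textbook material, see \cite{Ar} and \cite[Chapter 5]{PR}.

\begin{lemma}\label{kernels}
Let $K,L\succeq 0$.

(a) A function $\varphi$ multiplies $\HH(K)$ contractively into $\HH(L)$ if and only if $\varphi\overline\varphi K\preceq L$. In particular, $\varphi\in\HH(L)$ with $\|\varphi\|\le C$ if and only if $\varphi\overline\varphi\preceq C^2L$.

(b) $\HH(\sigma_nK)$ consists of the functions $b=\sum_{j=1}^nu_ja_j$ with $a_j\in\HH(K)$, and $\|b\|^2$ is the minimum of $\sum_j\|a_j\|^2$ over all such representations.
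\end{lemma}

\begin{proof}
(a) The inequality says that $L_w\mapsto\overline{\varphi(w)}K_w$ extends to a linear contraction. This is the formula for the adjoint of multiplication by $\varphi$. For the second statement, take $K$ to be constant.

(b) The value $b(w)$ is the inner product of $(a_j)$ with the vector $v_w=(\overline{u_j(w)}K_w)_j\in\HH(K)^n$. So the map $(a_j)\mapsto b$ identifies the closed span of the $v_w$ with the space described, and its reproducing kernel is $\la v_w,v_z\ra=\sigma_n(z,w)K(z,w)$.
\end{proof}

We have $k-\sigma_nk=1+\sum_{j>n}u_j\overline{u_j}\,k\succeq0$. Hence Lemma \ref{kernels} shows that the $u_j$ are multipliers of $\HH$ and that
\begin{equation}\label{row}
\Big\|\sum_{j=1}^nu_jg_j\Big\|^2\le\sum_{j=1}^n\|g_j\|^2\qquad(g_1,\dots,g_n\in\HH).
\end{equation}
Part (a) of the next lemma is also the starting point of \cite{AHMR}.

\begin{lemma}\label{contractive}
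Let $\varphi$ be a contractive multiplier of $\HH$.

(a) If $g\in\HH$ and $\|\varphi g\|=\|g\|$, then $P_{\varphi g}=P_g$.

(b) $|\varphi(z_0)|\le1$, and if $\varphi(z_0)=1$, then $\varphi=1$.
\end{lemma}

\begin{proof}
(a) Let $M$ be multiplication by $\varphi$. The quadratic form of $I-M^*M\ge0$ vanishes at $g$, so $M^*Mg=g$. Thus $\la a\varphi g,\varphi g\ra=\la ag,M^*Mg\ra=\la ag,g\ra$ for every multiplier $a$.

(b) The function $k_{z_0}=1$ is a unit vector, so $\|\varphi\|\le1$ and $\varphi(z_0)=\la\varphi,1\ra$. Now use the Cauchy--Schwarz inequality and its case of equality.
\end{proof}

\section{The norms associated with a vector state}\label{SecNorms}

Fix a nonzero $f\in\HH$. We will define finite dimensional Hilbert spaces $(\HA_n,\|\cdot\|_n)$ of functions on $X$, with reproducing kernels $K_n$. Their elements will be polynomials in the $u_j$, and hence multipliers of $\HH$.

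Put $\HA_0=\{0\}$. For $n\ge1$, let $\HA_n$ consist of the functions
\[
a=c+b,\qquad\text{where } c\in\C \text{ and } b=\sum_{j=1}^nu_ja_j \text{ with } a_j\in\HA_{n-1}.
\]
Since $u(z_0)=0$ we have $c=a(z_0)$, so $a$ determines $c$ and $b$. Define
\begin{equation}\label{norm}
\|a\|_n^2=\Big(\|f\|^2+\frac1n\Big)|c|^2+2\re\big(\overline c\,P_f(b)\big)+\min\sum_{j=1}^n\|a_j\|_{n-1}^2,
\end{equation}
with the minimum taken over all representations of $b$. The term $1/n$ serves only to make this form definite. As $\|f\|^2=P_f(1)$, the construction depends on $f$ only through $P_f$.

\begin{lemma}\label{construction}
For each $n\ge1$, formula \eqref{norm} defines a Hilbert space norm on $\HA_n$, and the following hold.

(a) If $g\in\HE_f$, then $\|ag\|\le\|a\|_n$ for all $a\in\HA_n$. Equivalently, $g\overline gK_n\preceq k$.

(b) $K_{n-1}\preceq K_n$.

(c) There is a unit vector $q_n\in\HA_n$ with $q_n(z_0)>0$ such that
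\begin{equation}\label{CD}
K_n=\sigma_nK_{n-1}+q_n\overline{q_n}.
\end{equation}
\end{lemma}

\begin{proof}
(a) We use induction, the case of $\HA_0$ being trivial. By Lemma \ref{kernels}(b), the minimum in \eqref{norm} is the square of the norm of $b$ in $\HH(\sigma_nK_{n-1})$. Hence \eqref{norm} is a Hermitian quadratic form. Let $g\in\HE_f$, and let $a_1,\dots,a_n$ attain the minimum. By \eqref{row} and the induction hypothesis,
\[
\|bg\|^2\le\sum_j\|a_jg\|^2\le\sum_j\|a_j\|_{n-1}^2 .
\]
Since $P_g=P_f$, it follows that
\begin{equation}\label{estimate}
\|ag\|^2=\|f\|^2|c|^2+2\re\big(\overline c\,P_f(b)\big)+\|bg\|^2\le\|a\|_n^2-\frac{|c|^2}{n}.
\end{equation}
Taking $g=f$ shows that $\|a\|_n^2>0$ if $c\ne0$. If $c=0$, then $\|a\|_n$ is the norm of $a$ in $\HH(\sigma_nK_{n-1})$. Thus $\|\cdot\|_n$ is a Hilbert space norm, and (a) holds.

(b) By Lemma \ref{kernels}(a) we must show that $\HA_{n-1}\subseteq\HA_n$ contractively. This is clear for $n=1$. If it holds for $n$, then every representation of $a\in\HA_n$ is also admissible in the definition of $\HA_{n+1}$. None of the three terms in \eqref{norm} increases when $n$ is replaced by $n+1$, so it holds for $n+1$.

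(c) The functions in $\HA_n$ that vanish at $z_0$ form a subspace of codimension one, and we saw in (a) that this subspace is isometrically $\HH(\sigma_nK_{n-1})$. Let $q_n$ be the unit vector orthogonal to it with $q_n(z_0)>0$. The kernel of an orthogonal sum is the sum of the kernels, which gives \eqref{CD}.
\end{proof}

Part (a) bounds $K_n(y,y)$ at the points where $f(y)\ne0$. The next lemma takes care of the zeros of $f$.

\begin{lemma}\label{bounded}
For every $y\in X$ the increasing sequence $t_n=K_n(y,y)^{1/2}$ is bounded.
\end{lemma}

\begin{proof}
Choose $x$ with $f(x)\ne0$. Then $K_n(x,x)$ is increasing and bounded by $k(x,x)/|f(x)|^2$, so it converges. For every $z\in X$, \eqref{CD} and Lemma \ref{construction}(b) give
\[
|q_n(z)|^2\ge\big(1-\sigma(z,z)\big)K_n(z,z)=\frac{K_n(z,z)}{k(z,z)}.
\]
Since $K_n(x,x)\ge K_1(x,x)=(\|f\|^2+1)^{-1}$, there is $\gamma>0$ such that $|q_n(x)q_n(y)|\ge\gamma t_n$ for all $n\ge1$.

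Fix $m$ such that $K_n(x,x)-K_m(x,x)\le(\gamma/4)^2$ for all $n\ge m$. The Cauchy--Schwarz inequality for $K_n-K_m\succeq0$ gives
\[
|K_n(x,y)|\le|K_m(x,y)|+\frac\gamma4\,t_n\qquad(n\ge m).
\]
For $n>m$, \eqref{CD} and $|\sigma_n(x,y)|\le1$ now yield
\[
\gamma t_n\le|q_n(x)q_n(y)|\le|K_n(x,y)|+|K_{n-1}(x,y)|\le2|K_m(x,y)|+\frac\gamma2\,t_n .
\]
Hence $t_n\le4|K_m(x,y)|/\gamma$.
\end{proof}

\section{The free outer factor}\label{SecFactor}

\begin{proof}[Proof of Theorem \ref{divisor}]
By Lemma \ref{bounded} the kernels $K_n$ converge on the diagonal. By the Cauchy--Schwarz inequality for $K_n-K_m$, they converge everywhere to a kernel $K$, and $K(z_0,z_0)\ge K_1(z_0,z_0)>0$. Evaluating \eqref{CD} at $(z,z_0)$ shows that
\[
q_n(z)=\frac{K_n(z,z_0)}{\sqrt{K_n(z_0,z_0)}}.
\]
So $q_n$ converges pointwise to a function $q$ with $q(z_0)>0$. In the limit \eqref{CD} becomes $K=\sigma K+q\overline q$, that is,
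\[
K=q\overline q\,k.
\]
Since $\|1\|_n^2=\|f\|^2+1/n$, we have $1\preceq(\|f\|^2+1/n)K_n$. Letting $n\to\infty$ here and in Lemma \ref{construction}(a), we obtain
\[
1\preceq\|f\|^2\,q\overline q\,k\qquad\text{and}\qquad (gq)\overline{(gq)}\,k\preceq k\quad(g\in\HE_f).
\]
The first inequality shows that $q$ has no zeros and that $h=1/q$ satisfies $h\overline h\preceq\|f\|^2k$. Thus $h\in\HH$ and $\|h\|\le\|f\|$. The second says that $g/h$ is a contractive multiplier.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h$ from Theorem \ref{divisor} and put $\varphi=f/h$. Then $\varphi$ is a contractive multiplier, and
\[
\|f\|=\|\varphi h\|\le\|h\|\le\|f\|.
\]
So $\varphi$ has multiplier norm $1$ and attains it at $h$. By Lemma \ref{contractive}(a), $\HE_h=\HE_f$. If $g$ belongs to this class, then Lemma \ref{contractive}(b), applied to $g/h$, gives $|g(z_0)|\le h(z_0)$. Thus $h$ is free outer, and $(\varphi,h)$ is a subinner/free outer pair.

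Suppose that $f=\varphi_1h_1$ for another such pair. By Lemma \ref{contractive}(a), $\HE_{h_1}=\HE_f=\HE_h$. Hence $h_1/h$ is a contractive multiplier, and $h_1(z_0)=h(z_0)$ because both functions are free outer and positive at $z_0$. Lemma \ref{contractive}(b) gives $h_1=h$. Since $h$ has no zeros, $\varphi_1=\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{states}]
The free outer factor $h$ of $f$ was constructed from $P_f$ alone. Conversely, $h$ determines $P_f$, because $P_f=P_h$.
\end{proof}

The proof also gives formulas for the two factors, and with them the cyclicity of free outer functions \cite[Theorem 6.3]{AHMR}.

\begin{corollary}
Let $f=\varphi h$ be the subinner/free outer factorization of $f$. Then $q_nh\to1$ and $q_nf\to\varphi$ in the norm of $\HH$. In particular, $h$ is cyclic.
\end{corollary}

\begin{proof}
Since $h\in\HE_f$, we have $\|q_nh\|\le\|q_n\|_n=1$. Hence
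\[
\|q_nh-1\|^2\le2-2q_n(z_0)h(z_0)\to0,
\]
and multiplying by $\varphi$ gives $q_nf\to\varphi$. It follows that the closure of $\Mult(\HH)h$ contains all multipliers. These are dense in $\HH$: by \eqref{row} the multiplier norm of $\sigma(\cdot,w)$ is at most $\|u(w)\|<1$, so each $k_w=\sum_{m\ge0}\sigma(\cdot,w)^m$ is a multiplier.
\end{proof}

\begin{example}
In the Dirichlet space $D$ we have $\|z^j\|^2=j+1$. We may take $u_j$ to be a positive multiple of $z^j$, with $u_1=z/\sqrt2$. For $f=z-\lambda$ one finds $P_f(a)=(2+|\lambda|^2)a(0)-2\lambda a'(0)$. Put
\[
d_n=q_n(0)^{-2}=\min\{\|a\|_n^2:a\in\HA_n,\ a(0)=1\}.
\]
In \eqref{norm} we have $P_f(b)=-\sqrt2\,\lambda a_1(0)$, so minimizing gives
\[
d_1=3+|\lambda|^2,\qquad d_n=2+|\lambda|^2+\frac1n-\frac{2|\lambda|^2}{d_{n-1}} .
\]
By induction $d_n\ge\max(2,|\lambda|^2)$, and the limit $h(0)^2$ is a root of $(d-2)(d-|\lambda|^2)$. Thus $h(0)^2=\max(2,|\lambda|^2)$, and $z-\lambda$ is free outer exactly when $|\lambda|\ge\sqrt2$. This agrees with \cite[Example 10.3]{AHMR}.
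\end{example}

\section{Common free outer factors}\label{SecCommon}

The essential property of the space containing $f$ was \eqref{row}. The argument therefore also proves the following theorem. Its case $L=k$ is \cite[Theorem 12.1]{AHMR}, and its case $F=(f,0,0,\dots)$ is \cite[Theorem 1.10]{AHMR}.

\begin{theorem}
Let $L$ be a kernel on $X$ with $L/k\succeq0$, and let $\HG=\HH(L)\otimes\ell^2$. Each nonzero $F\in\HG$ has exactly one factorization $F=\Phi h$ in which $\Phi$ is a contractive multiplier from $\HH$ to $\HG$, $h\in\HH$ is free outer, $h(z_0)>0$ and $\|h\|=\|F\|$.
\end{theorem}

\begin{proof}
By the Schur product theorem and Lemma \ref{kernels}(a), $L\succeq0$ and every multiplier of $\HH$ is a multiplier of $\HH(L)$, and hence acts on $\HG$. Moreover $L-\sigma_nL=L/k+(\sigma-\sigma_n)L\succeq0$, so \eqref{row} holds in $\HH(L)$ and in $\HG$.

Carry out the construction of Section \ref{SecNorms} with $P(a)=\la aF,F\ra$ and $\|F\|$ in place of $P_f$ and $\|f\|$. Then \eqref{estimate} holds for $g=F$, and also for every $g\in\HH$ with $P_g=P$. Regard $\HG$ as a function space on $X\times\N$, and $K_n$ as a kernel on $X\times\N$ that does not depend on the second coordinate. By Lemma \ref{kernels}(a), the estimate for $F=(f_i)$ reads
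\[
f_i(z)\overline{f_j(w)}K_n(z,w)\preceq\delta_{ij}L(z,w).
\]
This bounds $K_n(x,x)$ at a point where $F(x)\ne0$, which is all that the proof of Lemma \ref{bounded} requires.

The proof of Theorem \ref{divisor} now gives a zero-free $h\in\HH$ with $h(z_0)>0$ and $\|h\|\le\|F\|$. It also shows that $\Phi=F/h$ is a contractive multiplier from $\HH$ to $\HG$, and that $g/h$ is a contractive multiplier of $\HH$ whenever $P_g=P$. It follows that $\|h\|=\|F\|$. The proof of Lemma \ref{contractive}(a) shows that $P_h=P$, and likewise that $P_{h_1}=P$ for any other factorization $F=\Phi_1h_1$ as in the statement. Exactly as in the proof of Theorem \ref{main}, we conclude that $h$ is free outer, $h_1=h$ and $\Phi_1=\Phi$.
\end{proof}

\end{document}
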